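\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\title{The number of rounds of colour refinement on a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of rounds after which colour refinement (the one-dimensional Weisfeiler--Leman algorithm) stabilises on the Erd\H os--R\'enyi graph $G(n,p)$. This number is known to be bounded above the connectivity threshold. We determine it for every $p\le 1/2$: it equals $2\log n/\log(1/\alpha(np))$ up to tight fluctuations, where $\alpha(\lambda)$ is an explicit power series in $\lambda e^{-\lambda}$. The slowest density is $p=1/n$, where about $1.083\log n$ rounds are needed. When the average degree is of constant order, and in particular throughout the phase transition, the fluctuations follow a discretised Gumbel law. The proofs combine a count of pairs of non-backtracking walks with a Poisson approximation for tall pendant trees that occur twice.
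\end{abstract}

\tableofcontents

\section{Introduction}

Colour refinement sorts the vertices of a graph into classes by repeatedly comparing their neighbourhoods. It is a basic step of practical isomorphism tests. It also describes the distinguishing power of anonymous distributed networks \cite{Ang}, of two-variable counting logic \cite{IL} and of message-passing neural networks \cite{Mor,Xu}. In these three settings its number of rounds corresponds to communication time, to quantifier depth and to the number of layers.

The algorithm starts from a constant colouring $\chi_0$ of the vertices of a graph $G$. The colour $\chi_{r+1}(u)$ consists of $\chi_r(u)$ together with the multiset of the $\chi_r$-colours of the neighbours of $u$. Let $R(G)$ be the least $r\ge0$ such that $\chi_r$ and $\chi_{r+1}$ induce the same partition. On $n$ vertices, $R(G)$ can be as large as $n-1$ \cite{KM}.

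We consider $R_n=R(G(n,p))$, where $p=p(n)\in(0,1/2]$, and we write $\lambda=np$. Babai, Erd\H os and Selkow \cite{BES} proved that $R_n\le2$ with high probability (whp) when $p=1/2$. This was extended to $\lambda\gg\log^4n/\log\log n$ in \cite{CP} and to $\lambda\gg\log^2n$ in \cite{MR}. Gaudio, R\'acz and Sridhar \cite{GRS} showed that three rounds suffice when $\lambda\ge(1+\delta)\log n$. For sparser graphs, the final partition was recently described by Anastos, Kwan and Moore \cite{AKM} and by Verbitsky and Zhukovskii \cite{VZ}. To our knowledge, the number of rounds needed to reach it had not been determined.

Our results involve the function
\begin{equation}\label{eq:alpha}
\alpha(\lambda)=\sum_{\sigma}\frac{\theta^{2|\sigma|}}{|\Aut\sigma|^2}=\theta^2+\theta^4+\tfrac54\theta^6+\cdots,\qquad \theta=\lambda e^{-\lambda},
\end{equation}
where $\sigma$ runs over the finite unlabelled rooted trees and $|\sigma|$ is the number of vertices. Equivalently $\alpha=\lambda^2\gamma$, where $\gamma$ is the probability that two independent Bienaym\'e (Galton--Watson) trees with Poisson$(\lambda)$ offspring are finite and isomorphic. We always have $0<\alpha\le1/e$. Set
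\[
t_*=\frac{2\log n}{\log(1/\alpha(np))}.
\]

\begin{theorem}\label{thm:tight}
For every sequence $p=p(n)\in(0,1/2]$, the sequence $(R_n-t_*)_{n\ge1}$ is tight.
\end{theorem}

\begin{theorem}\label{thm:law}
Assume that $\lambda e^{-\lambda}\ge(\log n)^{-1/20}$, which holds for large $n$ if $\lambda$ stays in a compact subset of $(0,\infty)$. Then
\[
\sup_{t\in\mathbb Z}\ \Bigl|\P(R_n\le t)-\exp\bigl(-c(\lambda)\,n^2\alpha(\lambda)^t\bigr)\Bigr|\ \xrightarrow[n\to\infty]{}\ 0,
\]
where $c(\lambda)\in(0,\infty)$ is defined in \eqref{eq:c}.
\end{theorem}

Let us comment on these statements. By \eqref{eq:alpha}, $\alpha$ is largest at $\lambda=1$, where $\alpha\simeq0.1578$ and $t_*\simeq1.083\log n$. Theorem~\ref{thm:law} has the same form below, inside and above the critical window, although the diameter of the graph changes order there. When $\lambda\to0$ or $\lambda\to\infty$ we have $t_*\sim\log n/(\lambda-\log\lambda)$, which connects the logarithmic regime to the bounded one. Outside the range of Theorem~\ref{thm:law} we prove tightness but do not identify the law of the fluctuations.

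Here is the picture behind the two theorems.
\begin{enumerate}
\item Two vertices that are separated only after many rounds typically lie at the bottom of two long, thin, isomorphic pendant trees. Each level of such a pair of trees costs a factor $\alpha$.
\item For $h$ slightly smaller than $t_*$, the number of pairs of isomorphic pendant trees of height $h$ is of order $n^2\alpha^h$.
\item Beyond the two points of attachment, the graph resembles two independent Bienaym\'e trees. These delay the separation by $j$ further rounds with probability of order $\alpha^j$.
\item The number of pairs that are separated after round $t$ is therefore close to a Poisson variable with mean of order $n^2\alpha^t$.
\end{enumerate}

The hardest point is (i). Colour refinement sees the graph unfolded into a tree, in which the same vertex may appear many times. Two unfoldings may thus agree because they overlap or wind around a cycle, and not because of a genuine coincidence. Proposition~\ref{prop:overlap} rules this out by a first moment bound that treats all patterns of overlap at once. The enumeration of walks there uses the absence of nearby cycles, as in \cite{Bor}. For (iv) we use the size-bias characterisation of the Poisson law \cite{BHJ}. The result is a graph counterpart of the limit laws for the longest match between random words \cite{AGW}.

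The closest earlier work is that of Ding, Jiang and Ma \cite{DJM}, where $\alpha$ first appears. For fixed $\lambda$, they prove that the radius needed to reconstruct $G(n,\lambda/n)$ from its collection of balls is asymptotic to $t_*/2$. That problem is different from ours, since balls show cycles and need not tell vertices apart. We borrow two ideas from their paper. The first is a one-step recursion for the probability that two Bienaym\'e trees agree to a large depth, which we sharpen and make uniform in $\lambda$. The second is to obtain a lower bound from two nearly isomorphic tree components, as we do in Section~\ref{ssec:tight}.

\paragraph{Outline.} Section~\ref{sec:trees} translates the problem into a comparison of rooted trees. Section~\ref{sec:rounds} proves the two theorems from two propositions. The first of these, on overlaps, is proved in Section~\ref{sec:overlap}. The second, a Poisson approximation, is proved in Section~\ref{sec:poisson}. The estimates on Bienaym\'e trees are proved in Section~\ref{sec:app}.

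\section{Colour refinement compares rooted trees}\label{sec:trees}

Throughout, $G=G(n,p)$ unless stated otherwise. The main notation is collected in Table~\ref{tab}.

\begin{table}[ht]\centering
\caption{Main notation.}\label{tab}
\begin{tabular}{ll}\toprule
$L,\ \lambda,\ \theta$ & $\log n$,\ \ $np$,\ \ $\lambda e^{-\lambda}$\\
$\hgt(T),\ T|_r$ & height of a rooted tree, and its truncation at depth $r$\\
$\sep(T,T')$ & first depth at which the truncations of $T$ and $T'$ differ\\
$U(u),\ F_i,\ S_i$ & unfolding at a vertex, forward trees and side trees of a walk\\
$\mu,\ \mu_r$ & law of a Poisson$(\lambda)$ Bienaym\'e tree, and of its truncation\\
$\gamma,\ \alpha$ & $\sum_\sigma\mu(\sigma)^2$ and $\lambda^2\gamma$\\
$a_r,\ b_r,\ g_r,\ q_r$ & probabilities defined in \eqref{eq:abg}\\
\bottomrule\end{tabular}
\end{table}

\subsection{Separation depth}

Trees are rooted and locally finite. The \emph{subtree} at a vertex consists of this vertex and all its descendants. Set
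\[
\sep(T,T')=\inf\{r: T|_r\not\cong T'|_r\}\in\{1,2,\dots,\infty\}.
\]
We say that $T$ and $T'$ \emph{agree to depth $r$} if $\sep(T,T')>r$.

\begin{lemma}\label{lem:sep}
The following assertions hold.
\begin{enumerate}
\item Adding a new root above each of $T,T'$ increases $\sep(T,T')$ by one. If $T$ is obtained by identifying the roots of $T_1,T_2$, and $T'$ by identifying those of $T_1',T_2'$, then $\sep(T,T')\ge\min_j\sep(T_j,T_j')$, with equality if the two depths are different.
\item If $\sep(T,T')=r+1<\infty$, then both trees have height at least $r$. If moreover $r\ge1$, then the two roots have children whose subtrees have separation depth $r$, and whose removal leaves two trees that agree to depth $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The type of $T|_r$ is the multiset of the types of the subtrees at the children of the root, truncated at depth $r-1$. Common submultisets can be cancelled, which gives (i). For (ii), two trees that agree to depth $r$ are isomorphic if one of them has height less than $r$. Next, an isomorphism $T|_r\to T'|_r$ pairs the children of the roots, and the paired subtrees cannot all agree to depth $r$.
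\end{proof}

\subsection{Unfoldings and witnesses}

The \emph{unfolding} $U(u)$ is the tree of non-backtracking walks starting at $u$. It is classical that $\chi_r(u)=\chi_r(v)$ if and only if $U(u)|_r\cong U(v)|_r$; see \cite{Ang} and \cite[Section 2.3]{KV}. The partition changes at every round until it is stable. Hence $R(G)>t$ if and only if some pair satisfies $\sep(U(u),U(v))=t+1$, and also if and only if some pair satisfies $t<\sep(U(u),U(v))<\infty$.

Let $\mathbf u=(u_0,\dots,u_\ell)$ be a non-backtracking walk. The \emph{forward tree} $F_i(\mathbf u)$ is the part of $U(u_i)$ formed by the walks whose first step is not to $u_{i-1}$. The \emph{side tree} $S_i(\mathbf u)$ is the part formed by those whose first step is to neither $u_{i-1}$ nor $u_{i+1}$. Conditions involving $u_{-1}$ or $u_{\ell+1}$ are void.

An \emph{$(\ell,m)$-witness} is a pair $(\mathbf u,\mathbf v)$ of non-backtracking walks of length $\ell$ such that
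\begin{itemize}
\item $u_i\ne v_i$ for all $i$, and the $\ell+1$ unordered pairs $\{u_i,v_i\}$ are distinct;
\item $S_i(\mathbf u)$ and $S_i(\mathbf v)$ agree to depth $m$ for all $i$.
\end{itemize}

\begin{lemma}\label{lem:witness}
Let $\ell,m\ge1$ and $t=\ell+m$. If $R(G)>t$, then $G$ has an $(\ell,m)$-witness such that $\sep(F_i(\mathbf u),F_i(\mathbf v))=t+1-i$ for $0\le i\le\ell$.
\end{lemma}

\begin{proof}
Start from $u_0,v_0$ with $\sep(U(u_0),U(v_0))=t+1$, and apply Lemma~\ref{lem:sep}(ii) $\ell$ times. This gives two walks whose forward trees have the stated separation depths and whose side trees at position $i$ agree to depth $t-i\ge m$.

By Lemma~\ref{lem:sep}(i) and induction on $i$, the parts of $U(u_i)$ and $U(v_i)$ that start with a step to $u_{i-1}$ and $v_{i-1}$ agree to depth $t+2-i$. Hence $\sep(U(u_i),U(v_i))=t+1-i$. This number is finite and determines $i$, which gives the first condition.
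\end{proof}

\subsection{Comparison with Bienaym\'e trees}

Let $\mathbf T$ be a Poisson$(\lambda)$ Bienaym\'e tree. For a finite tree $\sigma$ of height at most $r\le\infty$, with $i_r(\sigma)$ vertices at depth less than $r$, induction on the height gives
\begin{equation}\label{eq:mu}
\mu_r(\sigma):=\P(\mathbf T|_r\cong\sigma)=\frac{\lambda^{|\sigma|-1}e^{-\lambda i_r(\sigma)}}{|\Aut\sigma|}.
\end{equation}
We write $\mu=\mu_\infty$. In particular $\mu(\sigma)\le e^{-\lambda}\theta^{|\sigma|-1}$, and \eqref{eq:alpha} equals $\lambda^2\sum_\sigma\mu(\sigma)^2$.

The \emph{ball} of radius $r$ around $x$ consists of $x$ and of all edges having an endpoint at distance less than $r$ from $x$.

\begin{lemma}\label{lem:plant}
Let $\lambda\le L^5$, $n-n^{1/3}\le n'\le n$ and $G'=G(n',p)$. Let $H$ be a graph with $V(H)\subset V(G')$, let $V_0\subset V(H)$, and let $(\sigma_x)_{x\in V_0}$ be finite trees of height at most $r\le\infty$, with $|V(H)|+\sum_x|\sigma_x|\le n^{1/3}$. Consider the event that $H\subset G'$ and that the balls of radius $r$ around the vertices $x\in V_0$ in $G'-E(H)$ are disjoint, meet $V(H)$ only at their centres, and are isomorphic to the $\sigma_x$. Uniformly, its probability is
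\[
(1+o(1))\,p^{e(H)}\prod_{x\in V_0}\mu_r(\sigma_x).
\]
\end{lemma}

\begin{proof}
Put $d=\sum_x(|\sigma_x|-1)$ and $I=\sum_xi_r(\sigma_x)$. There are $(1+o(1))n^d/\prod_x|\Aut\sigma_x|$ ways to place the trees, and they give disjoint events. Each has probability $p^{e(H)+d}(1-p)^{In+O(n^{2/3})}=(1+o(1))p^{e(H)+d}e^{-\lambda I}$. Compare with \eqref{eq:mu}.
\end{proof}

Call a tree \emph{tame} if every vertex has at most $L^6$ children. When $\lambda\le L^5$, the maximal degree of $G'$ is at most $L^6$ except with probability $O(e^{-L^6})$. So we will only have to consider tame trees. Those of height at most $2L^{1/4}$ have $n^{o(1)}$ vertices.

\section{The number of rounds}\label{sec:rounds}

We first state the ingredients of the proof, and then deduce the two theorems.

\subsection{Two independent Bienaym\'e trees}

Let $\mathbf T'$ be an independent copy of $\mathbf T$. For $r\ge0$, set
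\begin{equation}\label{eq:abg}
\begin{aligned}
a_r&=\P(\mathbf T\cong\mathbf T',\ r\le\hgt\mathbf T<\infty),&\qquad b_r&=\P(\sep(\mathbf T,\mathbf T')=r+1),\\
g_r&=\P(\sep(\mathbf T,\mathbf T')>r),& q_r&=\P(\sep(\mathbf T,\mathbf T')>r,\ \hgt\mathbf T\ge r).
\end{aligned}
\end{equation}
The constant in Theorem~\ref{thm:law} is
\begin{equation}\label{eq:c}
c(\lambda)=\frac{AB}{2\gamma},\qquad\text{where}\quad A=\lim_{r\to\infty}\frac{a_r}{\alpha^r},\quad B=\lim_{r\to\infty}\frac{b_r}{\alpha^r}.
\end{equation}
The next lemma, proved in Section~\ref{sec:app}, shows in particular that these limits exist.

\begin{lemma}\label{lem:gw}
There is an absolute integer $K$ such that the following hold for all $\lambda>0$, with absolute implicit constants.
\begin{enumerate}
\item $\theta^2(1+\theta^2)\le\alpha\le\theta\le1/e$, \ $\max(\lambda,1/\lambda)\le1/\alpha$, \ and $\gamma\ge e^{-2\lambda}\ge\alpha^4$.
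\item For $r\ge0$, we have $\gamma\alpha^r/2\le a_r\le\gamma\alpha^r$ and $a_r=A\alpha^r(1+O(\alpha^r))$.
\item For $r\ge K$, we have $0\le g_r-\gamma\le q_r\le\gamma\alpha^{r-K}$ and $b_r=B\alpha^r(1+O(\alpha^{r-K}))$.
\item Both $B$ and $c(\lambda)$ belong to $[\alpha^K,\alpha^{-K}]$.
\end{enumerate}
\end{lemma}

\subsection{Overlapping witnesses}

An $(\ell,m)$-witness is \emph{clean} if its walks are two disjoint paths and, after the edges of these paths are deleted, the balls of radius $2m$ around their vertices are disjoint trees. For $m\ge K$ and $j\ge1$, set
\[
\kappa_j=\lambda^j\sum_\sigma\mu_m(\sigma)^j,\qquad \alpha_m=\kappa_2=\lambda^2g_m,\qquad \rho=\max\bigl(\alpha_m,\kappa_3^{1/3}\bigr).
\]
By Lemma~\ref{lem:gw}, $\alpha\le\alpha_m\le\alpha(1+\alpha^{m-K})<1$. The sequence $\kappa_j^{1/j}$ is non-increasing, so $\rho\le\sqrt{\alpha_m}$.

\begin{proposition}\label{prop:overlap}
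There is an absolute constant $K'$ with the following property. If $\lambda\le L^5$, $K\le m\le L^{1/4}$ and $1\le\ell\le2(t_*+\sqrt L)$, then the probability that $G$ has an $(\ell,m)$-witness which is not clean is at most
\[
o(1)+\max(L,1/\alpha)^{K'm}\bigl(n\rho^\ell+\alpha_m^{\sqrt\ell/2}\bigr).
\]
\end{proposition}

Clean witnesses are easy to count. Under the same assumptions, Lemma~\ref{lem:plant} gives
\begin{equation}\label{eq:clean}
\P(G\text{ has a clean }(\ell,m)\text{-witness})\le o(1)+2n^{2\ell+2}p^{2\ell}g_m^{\ell+1}\le o(1)+2n^2\alpha_m^\ell .
\end{equation}

\subsection{Repeated pendant trees}\label{ssec:match}

\textbf{In this subsection and in Section~\ref{sec:poisson}, we assume that $\theta\ge L^{-1/20}$ and that $t=t(n)$ is an integer with $|t-t_*|\le\log L$.} We set
\[
m=\lceil(\log L)^2\rceil,\qquad \ell=t-m,\qquad k=t-2m,\qquad h=m+k-1,\qquad \nu=c(\lambda)n^2\alpha^t .
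\]
We write $\Lambda$ for any quantity bounded by $\exp(O((\log L)^3))$. A quantity is \emph{negligible} if it is $O(\exp(-L^\varepsilon))$ for some $\varepsilon>0$. Multiplication by $\Lambda$ preserves this property.

Since $L^{-1/10}\le\alpha\le1/e$, we have $20L/\log L\le t_*\le2L$, and hence $k\theta^2\ge L^{4/5}$ for large $n$. Lemma~\ref{lem:gw} then gives
\begin{equation}\label{eq:negl}
\alpha_m^\ell\sim\alpha^\ell,\qquad n\alpha^{h/2}\le\Lambda,\qquad\text{and}\quad (1+\theta^2)^{-k},\ \theta^k,\ n\theta^h\ \text{ are negligible.}
\end{equation}

A \emph{stalk} is a tree built as follows. Take a path $z_0,\dots,z_{k-1}$, called the \emph{spine}, rooted at $z_{k-1}$. Identify $z_0$ with the root of a tame tree of height exactly $m$, called the \emph{foot}. For $1\le i\le k-1$, identify $z_i$ with the root of a tame tree $w_i$ of height less than $m$, called a \emph{letter}. A stalk has height $h$ and at most $\Lambda$ vertices. Its spine consists exactly of the vertices whose subtree has height at least $m$, so the foot and the letters are determined by the stalk.

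A \emph{pendant tree} of a graph is an induced tree that is joined to the rest of the graph by exactly one edge. This \emph{exit edge} goes from the root of the tree to a vertex called its \emph{anchor}. A \emph{stalk of the graph} is a pendant tree that is a stalk.

A pair of vertices is \emph{good} in a graph if the balls of radius $2m$ around them are disjoint tame trees whose separation depth lies in $[m+1,2m]$. A \emph{match} of $G$ is an unordered pair $\{D,D'\}$ of disjoint isomorphic stalks of $G$ whose anchors lie outside $D\cup D'$ and form a good pair in $G-D-D'$. Let $N=N(G)$ be the number of matches.

\begin{proposition}\label{prop:poisson}
We have $\P(N=0)-e^{-\nu}\to0$.
\end{proposition}

The following lemma relates matches to colour refinement.

\begin{lemma}\label{lem:reduce}
If $N\ge1$ then $R_n>t$. Moreover $\P(R_n>t,\ N=0)\to0$.
\end{lemma}

\begin{proof}
Given a match $\{D,D'\}$, let $u$ be a deepest vertex of $D$ and let $v$ be its image in $D'$. Let $s\in[m+1,2m]$ be the separation depth of the balls around the anchors. By Lemma~\ref{lem:sep}(i), $\sep(U(u),U(v))=h+1+s$, which is finite and at least $t+1$. Thus $R_n>t$.

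For the converse we exclude two kinds of witness.

\emph{Witnesses that are not clean.} If $\hgt\sigma<m$ then $\mu_m(\sigma)=\mu(\sigma)\le e^{-\lambda}$. If $\hgt\sigma=m$ then $\mu_m(\sigma)^2\le q_m\le\alpha^4\le e^{-2\lambda}$. Hence $\kappa_3\le\alpha_m\theta$. By Lemma~\ref{lem:gw}(i), both $\alpha$ and $(\alpha\theta)^{1/3}$ are at most $\sqrt\alpha\,(1+\theta^2)^{-1/6}$. By \eqref{eq:negl}, $n\rho^\ell$ is therefore negligible, and so is $\alpha_m^{\sqrt\ell/2}$. Proposition~\ref{prop:overlap} shows that whp every $(\ell,m)$-witness is clean.

\emph{Witnesses with a tall side tree.} Consider the clean witnesses such that $S_\ell(\mathbf u)$ and some $S_i(\mathbf u)$ with $i<\ell$ both have height at least $m$. By Lemma~\ref{lem:plant}, the probability that one exists is at most
\[
o(1)+2\ell\,n^2\lambda^{2\ell}g_m^{\ell-1}q_m^2\le o(1)+O(L)\,n^2\alpha^{t+m-2K}\le o(1)+O(L)\,\alpha^{m-2K-\log L}=o(1).
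\]

Now suppose that $R_n>t$, that neither kind of witness exists, and that all degrees are at most $L^6$. Take the witness given by Lemma~\ref{lem:witness}. The tree $S_\ell(\mathbf u)=F_\ell(\mathbf u)$ has height at least $m$ by Lemma~\ref{lem:sep}(ii). So for $i<\ell$ the tree $S_i(\mathbf u)$ has height less than $m$, and it is isomorphic to $S_i(\mathbf v)$.

For $i<\ell$, let $D_i$ be the pendant tree rooted at $u_i$ that is formed by $u_0,\dots,u_i$ and their side trees. The first index $i_0$ with $\hgt D_{i_0}\ge m$ satisfies $1\le i_0\le m$ and $\hgt D_{i_0}=m$. Since $i_0+k\le\ell$, the tree $D_{i_0+k-1}$ is a stalk with anchor $u_{i_0+k}$. The walk $\mathbf v$ gives a disjoint isomorphic stalk. The forward trees at the two anchors have separation depth $2m+1-i_0\in[m+1,2m]$. As the witness is clean, the anchors form a good pair once the two stalks are removed. Thus $N\ge1$.
\end{proof}

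\subsection{Proof of Theorem~\ref{thm:law}}

By Proposition~\ref{prop:poisson} and Lemma~\ref{lem:reduce}, $\P(R_n\le t)-e^{-\nu}\to0$ for every integer sequence $t$ with $|t-t_*|\le\log L$. The convergence is thus uniform on this window. By Lemma~\ref{lem:gw}(iv), $\nu$ tends to $\infty$ at the left end of the window and to $0$ at its right end. Both $\P(R_n\le t)$ and $e^{-\nu}$ are monotone in $t$, so the convergence is uniform on $\mathbb Z$. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}\label{ssec:tight}

It suffices to treat each of three ranges separately. If $\theta\ge L^{-1/20}$, the result follows from Theorem~\ref{thm:law} and Lemma~\ref{lem:gw}(iv). If $\lambda>L^5$, then $t_*\to0$. In this range, whp the multisets of the degrees of the neighbours of the vertices are pairwise distinct \cite{CP}, so $R_n\le2$.

From now on assume that $\lambda\le L^5$ and $\theta<L^{-1/20}$. Then $\alpha\to0$ and $L\le\alpha^{-20}$. Let $J$ be a large absolute integer. The exponents $O(1)$ below do not depend on $J$.

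\emph{Upper bound.} Take $m=K+20$ and $\ell=\lceil t_*\rceil+J$. Then $\alpha_m\le\alpha(1+1/L)$ and $\ell\le3L$, so $\alpha_m^\ell\le e^3n^{-2}\alpha^J$. Recall that $\rho\le\sqrt{\alpha_m}$. Lemma~\ref{lem:witness}, Proposition~\ref{prop:overlap} and \eqref{eq:clean} give
\[
\P(R_n>\ell+m)\le o(1)+O\Bigl(\alpha^J+\alpha^{-20K'm}\bigl(\alpha^{J/2}+\alpha^{\sqrt J/2}\bigr)\Bigr),
\]
which tends to $0$ if $J$ is large.

\emph{Lower bound.} Let $h=\lfloor t_*\rfloor-J$. We show that $R_n\ge h$ whp. We may assume that $h\ge1$, so that $\alpha\ge n^{-2}$.

Let $Y_\sigma$ be the number of components of $G$ that are isomorphic to $\sigma$ when rooted at their smallest vertex. Let $\sigma^+$ be $\sigma$ with one more leaf attached to the root. Set
\[
X=\sum_{\sigma\in\mathcal T}Y_\sigma Y_{\sigma^+},\qquad \mathcal T=\{\sigma:\hgt\sigma\ge h,\ |\sigma|\le L^2\}.
\]
A deepest vertex of $\sigma$ and its copy in $\sigma^+$ have unfoldings with separation depth $\hgt\sigma+1$. So $X\ge1$ implies $R_n>h$.

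Put $y_\sigma=n\mu(\sigma)/|\sigma|$ and $W=\sum_{\sigma\in\mathcal T}y_\sigma^2$. By Lemma~\ref{lem:plant} and symmetry, the expected number of tuples of at most four distinct components with prescribed types is $1+o(1)$ times the product of the corresponding $y_\sigma$. By \eqref{eq:mu},
\[
\frac{\theta}{|\sigma|+1}\le\frac{\mu(\sigma^+)}{\mu(\sigma)}\le\theta .
\]
Hence $y_{\sigma^+}\le y_\sigma$ and $\E X\ge\alpha^{O(1)}W$. Also $a_h\ge\alpha^{4-J}n^{-2}/2$ by Lemma~\ref{lem:gw}, and $a_h\ge n^{-10}/2$. Therefore
\[
W\ge n^2L^{-4}\bigl(a_h-\theta^{\lfloor L^2\rfloor}\bigr)\ge\alpha^{O(1)-J}.
\]
Two pairs of components counted by $X$ are disjoint, or equal, or share one component in one of four ways. It follows that
\[
\E X^2\le(1+o(1))(\E X)^2+\E X+5\sum_{\sigma\in\mathcal T}y_\sigma^3 .
\]
The last sum is at most $W^{3/2}$. For large $J$ we obtain $\operatorname{Var}X=o((\E X)^2)$, so $X\ge1$ whp. \qed

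\section{Overlapping witnesses via a count of shapes}\label{sec:overlap}

In this section we prove Proposition~\ref{prop:overlap}. We enclose each witness in a graph of bounded complexity, and then bound the expected number of witnesses with a given enclosing graph. Set $M=t_*+\sqrt L$ and $Q=\max(L,1/\alpha)$. All implicit constants are absolute.

\subsection{Small subgraphs}

\begin{lemma}\label{lem:small}
With high probability, $G$ has the following properties.
\begin{enumerate}
\item All degrees are at most $L^6$.
\item Every connected subgraph with $s\le M/10$ vertices has at most $s$ edges.
\item Every connected subgraph with $s\le10M$ vertices has at most $s+40$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already noted (i). Choosing a spanning tree first, the expected number of connected subgraphs with $s$ vertices and $s+j$ edges is at most
\[
\binom ns s^{s-2}s^{2(j+1)}p^{s+j}\le(e\lambda)^s(s^2\lambda/n)^j .
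\]
We have $e\lambda\le\min(\alpha^{-2},eL^5)$ and $\alpha^{-t_*}=n^2$. So $(e\lambda)^s\le n^{4x+o(1)}$ when $s\le xM$. Take $(x,j)=(1/10,1)$ and $(x,j)=(10,41)$.
\end{proof}

We work on this event for the rest of the section.

\subsection{The shape of a witness}

Given a witness $(\mathbf u,\mathbf v)$, let $H$ initially be the union of the two walks. Suppose that the balls of radius $2m$ around the vertices of $H$ in $G-E(H)$ are not disjoint trees. Then $G-E(H)$ contains one of the following, with at most $4m$ edges and with no other vertex in $H$:
\begin{itemize}
\item a path between two vertices of $H$;
\item a path, possibly of length zero, from a vertex of $H$ to a cycle, together with that cycle.
\end{itemize}
Add it to $H$, and repeat.

Each step lowers $\omega=|V(H)|-e(H)$ by one and creates no leaf. Initially $\omega\le2$, and $H$ always has at most two components. Since $2\ell+2+O(m)\le10M$, Lemma~\ref{lem:small}(iii) forces the procedure to stop after at most $82$ steps. For the final graph $H$, the balls of radius $2m$ around its vertices in $G-E(H)$ are disjoint trees. If $\omega=2$, then no step was made and $H$ consists of two disjoint paths, so the witness is clean.

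The \emph{shape} of the witness is the triple $(H,\mathbf u,\mathbf v)$, up to isomorphism.

\begin{lemma}\label{lem:shapes}
The graph $H$ has bounded degrees and a bounded number of vertices of degree different from $2$. There are at most $L^{O(1)}$ possible shapes.
\end{lemma}

\begin{proof}
Only the four endpoints of the walks can be leaves, and $\sum_x(\deg_Hx-2)=-2\omega\le160$. This gives the first assertion. Thus $H$ is a subdivision of a multigraph of bounded size, and it has $O(L)$ vertices. So there are $L^{O(1)}$ choices for $H$.

Cut a non-backtracking walk of length $\ell\le2M$ in $H$ into at most $100$ pieces of length at most $M/40$. There are at most two choices for a piece with given endpoints and length. Indeed, by Lemma~\ref{lem:small}(ii) the union of three such pieces has at most one cycle. In a graph with at most one cycle, a non-backtracking walk is determined by its endpoints, its length and its direction around the cycle. Hence there are $L^{O(1)}$ choices for each walk.
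\end{proof}

\subsection{Proof of Proposition~\ref{prop:overlap}}

Fix a shape with $\omega\le1$. The \emph{turn} of $\mathbf u$ at position $i$ is the vertex $u_i$ together with the set of its one or two neighbours $u_{i\pm1}$ on the walk. The turns of $\mathbf v$ are defined in the same way. A side tree depends only on the corresponding turn.

Let $\Gamma$ be the graph whose vertices are the turns, with an edge between the turns of $\mathbf u$ and $\mathbf v$ at position $i$ for each $i$. By the definition of a witness, $\Gamma$ is a simple graph with $\ell+1$ edges and no isolated vertex. Within a component of $\Gamma$, all side trees agree to depth $m$.

Call a vertex of $H$ \emph{plain} if it lies on one of the walks, has degree $2$ in $H$, and is not one of the four endpoints. A plain vertex carries exactly one turn, which we also call plain. Its side tree, truncated at depth $m$, is its ball of radius $m$ in $G-E(H)$. By Lemma~\ref{lem:shapes}, only $O(1)$ turns are not plain.

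Let $s$ be the number of plain vertices, so that $|e(H)-s|=O(m)$. For a component $C$ of $\Gamma$, let $j(C)$ be its number of plain turns, and put $\kappa_0=1$. We sum over the embeddings of $H$, and over one tame tree for each component with $j(C)\ge1$. By Lemma~\ref{lem:plant}, the probability that a witness with this shape exists is at most
\begin{equation}\label{eq:shape}
2n^{\omega}\lambda^{e(H)-s}\prod_C\kappa_{j(C)}\le Q^{O(m)}\,n^{\omega}\prod_C\kappa_{j(C)} .
\end{equation}
Here and below we use that $\lambda$, $1/\lambda$, $1/\alpha_m$ and $1/\rho$ are all at most $Q$.

\emph{Case $\omega\le0$.} For $j\ge2$ we have $\kappa_j\le\alpha_m^{j/2}$. A component with $j(C)\le1$ contains a turn that is not plain, so there are $O(1)$ such components. The walks carry $\ell+1$ distinct pairs of vertices, so they visit at least $\sqrt\ell$ vertices, and $s\ge\sqrt\ell-O(1)$. Therefore \eqref{eq:shape} is at most $Q^{O(m)}\alpha_m^{\sqrt\ell/2}$.

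\emph{Case $\omega=1$.} Some component of $H$ is a tree, so one of the walks, say $\mathbf u$, is a path. Its turns are distinct. Orient each edge of $\Gamma$ away from its turn of $\mathbf u$. All outdegrees are then at most one, so every component has at most as many edges as vertices. A component with two vertices has exactly one edge.

Write $e(C)$ for the number of edges of $C$. Suppose that all the turns of $C$ are plain. If $j(C)=2$, then $\kappa_2\le\rho=\rho^{e(C)}$. If $j(C)\ge3$, then $\kappa_{j(C)}\le\rho^{j(C)}\le\rho^{e(C)}$. Each of the $O(1)$ other components satisfies $e(C)\le j(C)+O(1)$, and hence $\kappa_{j(C)}\le Q^{O(1)}\rho^{e(C)}$. Since $\sum_Ce(C)=\ell+1$, the bound \eqref{eq:shape} is at most $Q^{O(m)}n\rho^\ell$.

Summing over the $L^{O(1)}$ shapes completes the proof. \qed

\section{Poisson approximation via a planted match}\label{sec:poisson}

We now prove Proposition~\ref{prop:poisson}, in the setting of Section~\ref{ssec:match}. We describe the graph as seen from one match, and show that this match does not affect the others.

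\subsection{The planted graph}

Let $Z=\sum\mu(\sigma)^2$, where the sum is over stalks, and let $\beta=g_m-g_{2m}$. By \eqref{eq:mu}, a stalk satisfies
\[
\mu(\sigma)=\mu(\text{foot})\prod_{i=1}^{k-1}\lambda\mu(w_i).
\]
The probability that $\mathbf T|_{2m}$ is not tame is negligible. Hence Lemma~\ref{lem:gw} gives
\[
Z\sim(a_m-a_{m+1})\bigl(\lambda^2(\gamma-a_m)\bigr)^{k-1}\sim A(1-\alpha)\alpha^h,\qquad \beta=\sum_{r=m}^{2m-1}b_r\sim\frac{B\alpha^m}{1-\alpha}.
\]
Since $h+m=t-1$, we obtain
\begin{equation}\label{eq:nu}
\tfrac12\lambda^2n^2Z\beta\sim\nu,\qquad \lambda^2n^2Z\le\Lambda,\qquad 1/\beta\le\Lambda .
\end{equation}

Choose a random stalk $\sigma$ with law $\mu(\cdot)^2/Z$. Its letters are independent and identically distributed. The trees with one and two vertices are both possible letters, so
\begin{equation}\label{eq:letter}
\max_w\P(w_1\cong w)\le(1+\theta^2)^{-1}.
\end{equation}
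Given $\sigma$, let $G^\circ=G(n-2|\sigma|,p)$, and let $X,Y$ be independent uniform vertices of $G^\circ$. Form $G^*$ by attaching two new copies $D_X,D_Y$ of $\sigma$ as pendant trees with anchors $X$ and $Y$. Let $\mathcal G$ be the event that $(X,Y)$ is good in $G^\circ$. We count matches in $G^\circ$ and $G^*$ with the same parameters $m,k,L$ as in $G$.

In $G$, fix two disjoint labelled copies of a stalk $\tau$ and two anchors outside them. Conditionally on these copies being pendant trees with these anchors, the rest of $G$ is distributed as $G(n-2|\tau|,p)$. As in Lemma~\ref{lem:plant}, the expected number of such ordered configurations is $(1+o(1))\lambda^2n^2\mu(\tau)^2$. Therefore, for every $f\ge0$,
\begin{equation}\label{eq:bias}
\E[Nf(N)]=(1+o(1))\,\tfrac12\lambda^2n^2Z\ \E\bigl[\mathbf 1_{\mathcal G}f(N(G^*))\bigr].
\end{equation}
We also record two consequences of Lemma~\ref{lem:plant}, valid in $G(n',p)$ when $n-\Lambda\le n'\le n$.
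\begin{enumerate}[label=(\alph*)]
\item The expected number of pairs of disjoint isomorphic stalks, with anchors outside both, is at most $2\lambda^2n^2Z\le\Lambda$.
\item The expected number of pendant copies of a given stalk is at most $2n\lambda\theta^h$, which is negligible by \eqref{eq:negl}.
\end{enumerate}

The proof rests on the following two lemmas, which are established below.

\begin{lemma}\label{lem:indep}
We have $\P(\mathcal G)\sim\beta$ and, for every fixed $j\ge0$,
\[
\P(N(G^\circ)=j\mid\mathcal G)=\P(N=j)+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:one}
The probability $\P(\mathcal G,\ N(G^*)\ne N(G^\circ)+1)$ is negligible.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
By \eqref{eq:nu}, \eqref{eq:bias} and the two lemmas, $\E N\sim\nu$ and, for every fixed $j\ge0$,
\[
(j+1)\P(N=j+1)=\nu\bigl(\P(N=j)+o(1)\bigr).
\]
We may assume that $\nu$ has a limit in $[0,\infty]$. If the limit is finite, then $N$ is tight, and the recursion shows that every subsequential limit is Poisson with that mean. If it is infinite, the case $j=0$ gives $\P(N=0)\le1/\nu+o(1)\to0$.
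\end{proof}

\subsection{Proof of Lemma~\ref{lem:indep}}

We work conditionally on $\sigma$; all estimates are uniform in $\sigma$. Let $\varphi=\P(\mathcal G\mid G^\circ)$ be the proportion of good pairs in $G^\circ$. Lemma~\ref{lem:plant} gives $\E\varphi\sim\beta$.

Next, $\E\varphi^2$ is the probability that two independent uniform pairs are both good. The case where the four balls are disjoint contributes $(1+o(1))\beta^2$. If all degrees are at most $L^6$, two of the balls meet with probability at most $\Lambda/n$. Thus $\varphi/\beta\to1$ in $L^2$, and
\[
\P(N(G^\circ)=j\mid\mathcal G)=\P(N(G^\circ)=j)+o(1).
\]

Finally, realise $G^\circ$ by deleting the last $2|\sigma|$ vertices of $G$. The \emph{support} of a match is the union of its two stalks and its two balls, and it has at most $\Lambda$ vertices. If $N(G^\circ)\ne N(G)$, then either the support of a match of $G$ contains a deleted vertex, or the support of a match of $G^\circ$ has a deleted neighbour. By (a), together with symmetry in the first case and independence in the second, this has probability at most $\Lambda/n$. \qed

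\subsection{Proof of Lemma~\ref{lem:one}}

We work on $\mathcal G$. Write $z_0,\dots,z_{k-1}$ for the spine of $D_X$, and put $z_k=X$. Let $C_X$ be the component of $X$ in $G^\circ$, rooted at $X$. We use the same notation for $Y$.

\paragraph{The stalks of $G^*$.} Let $D$ be a stalk of $G^*$. Up to exchanging $X$ and $Y$, there are three possibilities for its exit edge.

If the exit edge lies in $G^\circ$, then $D$ contains neither $X$ nor $Y$. Otherwise it would contain $D_X$ or $D_Y$ as a proper subtree and have height more than $h$. So $D$ is a stalk of $G^\circ$, and we call it \emph{old}.

If the exit edge has an endpoint in $D_X$ and points towards $X$, then $D$ is a subtree of $D_X$ of height $h$. So $D=D_X$.

Suppose finally that the exit edge has an endpoint in $D_X$ and points away from $X$. Then $D$ contains $C_X$, which must be a tree. It does not contain $Y$, by the same height argument. Since $(X,Y)$ is good, $\hgt C_X\ge m$ by Lemma~\ref{lem:sep}(ii). So $X$ lies on the spine of $D$, within distance $k-1$ of its root, and this root is not in the foot of $D_X$.

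The foot of $D_X$ cannot be contained in $D$ either, because a stalk does not have two disjoint subtrees of height at least $m$. The exit edge therefore goes from $z_i$ to $z_{i-1}$, for some $1\le i\le k$. Read from the root, $D$ consists of the letters $w_i,\dots,w_{k-1}$ followed by the subtree $C_X$. Comparing heights gives
\[
i=i_X:=\hgt C_X-m+1 .
\]
So there is at most one stalk of this third kind. We denote it by $\widetilde D_X$. Its type is determined by $\sigma$ and $C_X$, and if it exists then $|C_X|\le\Lambda$.

The pair $\{D_X,D_Y\}$ is a match of $G^*$. So if $N(G^*)\ne N(G^\circ)+1$, then, up to exchanging $X$ and $Y$, one of the following three events occurs.

\paragraph{First event: a pair of stalks of $G^\circ$ is a match in exactly one of $G^\circ$ and $G^*$.} Then $X$ or $Y$ lies in one of these stalks, or within distance $2m$ of one of their anchors. The vertices $X$ and $Y$ are uniform given $G^\circ$. By (a) and the bound on the degrees, this event has negligible probability.

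\paragraph{Second event: an old stalk is isomorphic to $\sigma$ or to $\widetilde D_X$.} The first possibility has negligible probability by (b). For the second, note that $\hgt C_X\le h$, so no old stalk lies in $C_X$. Given $\sigma$ and $C_X$, the graph $G^\circ-C_X$ is an Erd\H os--R\'enyi graph on at least $n-\Lambda$ vertices, and (b) applies again.

\paragraph{Third event: $\widetilde D_X$ is isomorphic to $\sigma$ or to $\widetilde D_Y$.} In the latter case we may assume by symmetry that $i_X\ge i_Y$.

Suppose first that $i_X\ge k/2$. Then $C_X$ has more than $k/2$ vertices, and it is isomorphic to one of the $k$ subtrees along the spine of $\sigma$, or of $\widetilde D_Y$. In the first case we condition on $\sigma$. In the second we condition on $\sigma$, on $C_Y$ and on $X\notin C_Y$. By Lemma~\ref{lem:plant}, each case has probability at most $2k\theta^{k/2-1}$, which is negligible.

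Suppose now that $i_X<k/2$. If $\widetilde D_X\cong\sigma$, then
\[
w_{i_X+j}\cong w_{k-1-j}\qquad\text{for }0\le j\le k-1-i_X .
\]
If $\widetilde D_X\cong\widetilde D_Y$, then $i_X\ne i_Y$, since otherwise $C_X\cong C_Y$ and $(X,Y)$ would not be good. In this case
\[
w_{i_X+j}\cong w_{i_Y+j}\qquad\text{for }0\le j\le k-1-i_X .
\]
For given values of $i_X$ and $i_Y$, each of these conditions forces at least $k/4-1$ letters to repeat a prescribed letter of smaller index. By \eqref{eq:letter}, the total probability is at most $2k^2(1+\theta^2)^{1-k/4}$. This is negligible by \eqref{eq:negl}. \qed

\section{Appendix: estimates on two Bienaym\'e trees}\label{sec:app}

We prove Lemma~\ref{lem:gw}. The recursions below refine those of \cite[Section 2.1]{DJM}.

\paragraph{Proof of (i).} The first two terms of \eqref{eq:alpha} give $\alpha\ge\theta^2+\theta^4$ and $\gamma\ge e^{-2\lambda}$. It is classical that the extinction probability $\xi=\sum_\sigma\mu(\sigma)$ satisfies $\lambda\xi\le1$. Since $\mu(\sigma)\le e^{-\lambda}$, we get $\alpha\le\lambda^2e^{-\lambda}\xi\le\theta\le1/e$. The remaining inequalities follow from $\theta\le\lambda\le e^{\lambda/2}$, which also gives $\theta\le e^{-\lambda/2}$.

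\paragraph{Two recursions.} The subtrees at the children of the root of $\mathbf T$ form a Poisson process, with intensity $\lambda$ times the law of $\mathbf T$. By the Mecke formula, summing over one child in each of $\mathbf T$ and $\mathbf T'$ produces a factor $\lambda^2$, and turns the two chosen subtrees and the two remainders into four independent copies of $\mathbf T$. We claim that
\begin{equation}\label{eq:rec}
\lambda^2(\gamma-a_{r+1})\,a_r\le a_{r+1}\le\alpha\,a_r,\qquad
\lambda^2(\gamma-a_{r+1})\,b_r\le b_{r+1}\le\lambda^2g_{r+1}\,b_r .
\end{equation}

If $\mathbf T\cong\mathbf T'$ is finite of height at least $r+1$, then some pair of children has isomorphic subtrees of height at least $r$ and isomorphic remainders. This gives the upper bound on $a_{r+1}$. The upper bound on $b_{r+1}$ follows in the same way from Lemma~\ref{lem:sep}(ii).

For the lower bounds, count the pairs of children whose subtrees realise the event defining $a_r$ (respectively $b_r$), and whose remainders are isomorphic and of height at most $r$. The chosen subtrees have height at least $r$, so there is at most one such pair. By Lemma~\ref{lem:sep}(i), its existence implies the event defining $a_{r+1}$ (respectively $b_{r+1}$).

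\paragraph{Proof of (ii).} Since $a_0=\gamma$, \eqref{eq:rec} gives $a_r\le\gamma\alpha^r$, and then
\[
1-\alpha^{r+1}\le\frac{a_{r+1}}{\alpha a_r}\le1 .
\]
The assertion follows, because $\prod_{j\ge1}(1-e^{-j})>1/2$.

\paragraph{Proof of (iii) and (iv).} By definition $g_r=\gamma-a_r+q_r$ and $g_r\ge\gamma$. Let $\eta(\lambda)$ be the largest atom of the Poisson$(\lambda)$ law. It is non-increasing in $\lambda$, by convolution, and it is at most $\lambda^{-1/2}$.

On the event defining $q_r$, the generation sizes of $\mathbf T$ and $\mathbf T'$ are equal and positive up to generation $r$. So $q_r\le\eta(\lambda)^r$. Also $q_r\le\lambda^r$. Using the first bound for $\lambda\ge1/2$ and the second otherwise, we get $q_r\le e^{-r/2}$. In particular $g_r\to\gamma$, and $g_r-\gamma=\sum_{j\ge r}b_j$.

We next show that, for an absolute constant $K_0$,
\begin{equation}\label{eq:prod}
\prod_{r\ge7}\frac{g_r}{\gamma}\le K_0 .
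\end{equation}
For $\lambda\le4$ this follows from $g_r/\gamma\le1+e^{8-r/2}$.

Let $\lambda>4$. The numbers of children of the root whose subtree has a given truncation $\sigma$ at depth $r$ are independent Poisson$(\lambda\mu_r(\sigma))$ variables. Two independent Poisson$(x)$ variables are equal with probability at most $e^{-2x+x^2}$. Hence
\[
g_{r+1}\le\exp(-2\lambda+\lambda^2g_r).
\]
Now $\lambda^2g_6\le\alpha+\lambda^2\eta(\lambda)^6\le1$, so $g_7\le e^{1-2\lambda}\le e\gamma$. By \eqref{eq:rec}, $b_{r+1}\le e\alpha b_r\le b_r/2$ for $r\ge7$. As $b_7\le g_7$, we obtain $g_r-\gamma\le2e\gamma\,2^{7-r}$ for $r\ge7$, and \eqref{eq:prod} follows.

By \eqref{eq:rec} and \eqref{eq:prod}, $b_r\le K_0^2\gamma\alpha^{r-7}$ for $r\ge7$. Summing, and using (ii), gives $q_r=O(\gamma\alpha^{r-7})$. Since $\alpha\le1/e$, this is at most $\gamma\alpha^{r-K}$ for a suitable absolute $K$. Finally, \eqref{eq:rec} yields
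\[
1-\alpha^{r+1}\le\frac{b_{r+1}}{\alpha b_r}\le\frac{g_{r+1}}{\gamma}.
\]
So $B$ exists, the estimate on $b_r$ in (iii) holds, and $b_0/2\le B\le K_0^2\alpha^{-7}$. Considering roots with zero and one child gives $b_0\ge2\lambda e^{-2\lambda}\ge2\alpha^5$. By (ii), $B/4\le c(\lambda)\le B/2$. This proves (iv), after enlarging $K$. \qed

\end{document}
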